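# Efficient Algorithms for Smooth Selection in High Dimensions

Claude

*Autonomous unpublished manuscript*

## Part I. Introduction and Notation

### I.1 Introduction

H. Whitney [21] asked how smoothly a function given on a subset of $\mathbb R^n$ can be extended. The theory that grew from his question, through the work of G. Glaeser, Y. Brudnyi, P. Shvartsman, E. Bierstone, P. Milman, W. Pawłucki, C. Fefferman, B. Klartag, A. Israel, G. Luli and others, is surveyed in [8]. It has produced algorithms that fit a smooth function to $N$ data points in time nearly proportional to $N$. Both their cost and their guarantees deteriorate at least exponentially with the number of variables. This paper makes both polynomial.

Fix $m\ge1$. For $F\in C^m(\mathbb R^n,\mathbb R^D)$ we set
$$\|F\|=\sup_{x\in\mathbb R^n}\max_{|\alpha|\le m}|\partial^\alpha F(x)|_\infty .$$
**Throughout, constants $C,C'$ depend on $m$ alone.** The dimensions $n$ and $D$ are part of the input.

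Let $E\subset\mathbb R^n$ consist of $N\ge2$ points, each carrying a compact convex target $K(x)\subset\mathbb R^D$. A **selection** is a $C^m$ function $F$ with $F(x)\in K(x)$ on $E$. We seek one whose norm is not much larger than necessary. When the targets are single points, this is the problem of **interpolation**.

Fefferman and Klartag [12] solved the interpolation problem with work $C(m,n)N\log N$, up to a factor $C(m,n)$ in the norm. Building on the finiteness principle of [10], Fefferman and Guillén Pegueroles [7] solved the selection problem with work $C(m,n,D,\tau)N\log N$, after enlarging each target to
$$(1+\tau)\blacklozenge K=K+\tfrac\tau2K-\tfrac\tau2K .$$
They left exact selection open, even for error bars on the line. Exact constraints are treated in special cases in [11, 20].

These algorithms are confined to very few variables. Put $d=\binom{m+n-1}{n}$. The work in [7] involves $\tau$-nets in dimension at least $d$. The factor lost in the norm in [12] is doubly exponential in $d$. Carruth, Frei-Pearson and Israel [3] single out that factor as an obstacle to any practical algorithm, and they reduce it to $\exp(\operatorname{poly}(d))$ in the underlying extension theorem.

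One can avoid exponential constants by solving a convex program with Whitney's inequalities for all pairs of points, and then applying Chang's extension theorem [5]. For $C^{1,1}$, see [14, 15]. The work is then at least quadratic in $N$. We know of no earlier algorithm whose work is nearly linear in $N$ and whose work and loss are polynomial in $n$, even for interpolation with $m=2$, $D=1$.

We say that a polytope has **complexity at most $k$** if it is presented as $L(U)$, where $L$ is affine and $U\subset\mathbb R^{k'}$, $k'\le k$, is cut out by at most $k$ linear inequalities, with
$$[-2^{-k},2^{-k}]^{k'}\subset U\subset[-1,1]^{k'}.$$
Points and intervals have complexity at most $2$, and boxes at most $2D$, whatever their size. A rational polytope can be put in this form in polynomial time, with $k$ polynomial in its bit length: use rescaled coordinates in its affine hull, centered at a relative interior point [17].

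**Theorem 1 (Selection).** *There is a randomized algorithm that receives $E$, polytopes $K(x)$ of complexity at most $k$, and numbers $M>0$, $\tau\in(0,1)$. After expected work at most*
$$CN\,\big(nDk\log(N/\tau)\big)^{C}$$
*it produces one of two outcomes.*

- ***No go:*** *No selection has norm at most $M$.*
- ***Success:*** *It returns $f:E\to\mathbb R^D$, with $f(x)\in(1+\tau)\blacklozenge K(x)$, for which the following hold.*
  - *(a) It supplies a subroutine that evaluates an extension $F$ of $f$ with $\|F\|\le Cn^{4m}M$. The subroutine returns all derivatives of order at most $m$ at any point, with work $CDn^C\log N$.*
  - *(b) Except on an event of probability at most $N^{-2}$, $f$ also has an extension $F^\#$ with $\|F^\#\|\le C\log^{2m}(nN)\,M$.*

The two outcomes are those of [7]. In (a) the loss is independent of $N$, $D$ and $\tau$. In (b) it is nearly independent of the dimension.

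Since $\tau$ enters only through its logarithm, we can also meet the targets exactly. We can minimize a convex loss at the same time, as is natural for noisy measurements.

**Theorem 2 (Exact selection and regression).** *For $x\in E$, let $\varphi_x:K(x)\to[0,1]$ be such that $\{(y,s):y\in K(x),\ \varphi_x(y)\le s\le1\}$ is a polytope of complexity at most $k$. Let $M>0$, $\tau\in(0,1)$ and $\Delta\ge1$ be given. Assume that the targets have $\ell^\infty$ diameter at most $\Delta M$, and that distinct points of $E$ are at $\ell^1$ distance at least $1/\Delta$.*

*With expected work $CN(nDk\log(N\Delta/\tau))^C$, we either reach the outcome No go or return $f$ satisfying (a) and (b), with $f(x)\in K(x)$ for all $x\in E$ and*
$$\frac1N\sum_{x\in E}\varphi_x(f(x))\le\frac1N\sum_{x\in E}\varphi_x(F^*(x))+\tau$$
*for every selection $F^*$ of norm at most $M$.*

Taking $\varphi_x=0$ solves the exact selection problem for rational data, with work nearly linear in $N$ and polynomial in the dimensions and the bit length of one datum. Least absolute deviations is another example.

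For interpolation, no value of $M$ need be supplied. Write $\|f\|$ for the infimum of the norms of the extensions of $f$.

**Theorem 3 (Interpolation).** *Given $f:E\to\mathbb R^D$, we can compute, with expected work $CN(nD\log N)^C$, a number $M\le2\|f\|$ for which (a) and (b) hold.*

These results have limits. For fixed $n,D,\tau$ our power of $\log N$ is worse than in [7, 12], and we make no claim of practical speed. The function $F^\#$ is an explicit rational function, but we have no fast way to evaluate it. The work in Theorem 2 depends on $\log\Delta$, whereas Theorems 1 and 3 involve no such quantity.

The proofs use no finiteness principle. They rest on three ingredients.

**A tree of cutoff functions.** We split $E$ repeatedly by smooth cutoffs, sending each point of a transition zone to both sides. The zones are chosen to contain few points, so that only $3N$ copies of points arise in all. Each copy receives its own polynomial, and we impose Whitney's inequalities only between a copy and its ancestors. Our Main Lemma says that such polynomials can be patched together with a loss $\kappa=(n\log N)^{O(m)}$. The losses at successive levels of the tree add up, and do not multiply. The patched values are convex combinations, so they remain in the targets.

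**Linear programming on the tree.** The constraints just described have small treewidth. The algorithm of Dong, Lee and Ye [6] therefore optimizes over them in nearly linear time. By averaging about $\kappa^2$ optimizers, chosen by multiplicative weights [1], we reduce the loss from $\kappa$ to $5$ on a prescribed sparse set of pairs of points.

**Extension from a sparse set of pairs.** We choose the pairs so that they control all others, and prove two versions of Whitney's theorem. These give (a) and (b).

Duplicating points near a cut is a familiar device in metric embeddings; see Bartal and Mendel [2]. Improving a crude approximation by iteration is likewise familiar from network flows; see Sherman [19]. Other debts are noted where they occur.

### I.2 Notation and Preliminaries

On $\mathbb R^n$ we write $|x|=\sum_i|x_i|$ and $|x|_\infty=\max_i|x_i|$. The symbol $\log$ means $\log_2$, and $0^0=1$.

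Let $\mathcal P$ be the space of $\mathbb R^D$-valued polynomials on $\mathbb R^n$ of degree at most $m-1$, so that $\dim\mathcal P\le CDn^{m-1}$. Let $J_xF\in\mathcal P$ be the Taylor polynomial of $F$ at $x$. For $t>0$ put
$$|P|_{x,t}=\max_{|\alpha|\le m-1}t^{|\alpha|-m}|\partial^\alpha P(x)|_\infty .$$
Taylor's theorem and the identity $\sum_{|\gamma|=j}|z^\gamma|/\gamma!=|z|^j/j!$ give three facts, none involving the dimension. First,
$$|P|_{y,t}\le e^{|x-y|/t}|P|_{x,t},\qquad |P|_{x,t}\le|P|_{x,s}\le(t/s)^m|P|_{x,t}\quad(s\le t).\tag{1}$$
Consequently, if $a\ne a'$ both lie within distance $Ct$ of $z$, then
$$|P|_{z,t}\le C'|P|_{a,|a-a'|}.\tag{2}$$
Finally, if the derivatives of $F$ of order $m$ are bounded by $M$ on the segment $[x,y]$, then
$$|J_xF-J_yF|_{x,|x-y|}\le M.\tag{3}$$

A **Whitney field** is a family $\vec P=(P^x)_{x\in E}$ in $\mathcal P$. A **graph** $G$ is a symmetric set of ordered pairs of distinct points of $E$. We define
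$$\|\vec P\|_G=\max\Big\{\max_{x\in E}|P^x|_{x,1},\ \max_{(x,y)\in G}|P^x-P^y|_{x,|x-y|}\Big\},$$
and write $\|\vec P\|_E$ when $G$ contains all pairs. By (3), $\|(J_xF)_{x\in E}\|_E\le\|F\|$.

We fix a piecewise polynomial $C^m$ function $\chi:\mathbb R\to[0,1]$, equal to $1$ on $(-\infty,\frac13]$ and to $0$ on $[\frac23,\infty)$.

Work is counted in the real-number model of [9, §2.2], with a source of uniform random numbers added. That model includes the integer part and the smallest dyadic interval containing two given ones. Our constructions need these two operations only to locate data points and query points in the grids of Part III. For coordinates with $b$ binary digits, each use can be replaced by $O(b+\log n)$ bisection steps.

## Part II. The Main Lemma

### II.1 Splitting a Finite Set

**Lemma 1.** *Let $S\subset\mathbb R^n$ have $s\ge2$ points, and let $h\ge1$ be an integer. With work $Cs(n\log s+h)$ we can find a point $a\in S$, sets $S_0,S_1$ with union $S$, and nonnegative $C^m$ functions $\phi_0,\phi_1$ with sum $1$, such that:*

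1. *$\#S_i\le(1-\frac1{4n})s$ for $i=0,1$, and $\#S_0+\#S_1\le(1+\frac1h)s$;*
2. *$\phi_i$ vanishes near every point of $S\setminus S_i$;*
3. *$|z-a|^{|\gamma|}\big(|\partial^\gamma\phi_0(z)|+|\partial^\gamma\phi_1(z)|\big)\le(Cnh)^{|\gamma|}$ for $z\in\mathbb R^n$, $|\gamma|\le m$.*

**Proof.** Put $j=\lceil s/(4n)\rceil$. Let $I_i$ be the closed interval from the $j$-th smallest to the $j$-th largest $i$-th coordinate of the points of $S$, counted with multiplicity. At most $2(j-1)<s/(2n)$ points have their $i$-th coordinate outside $I_i$. Hence the box $\prod I_i$ contains more than $s/2\ge1$ points, and its longest side has length $t>0$.

Bisect that side. One of the two closed half-boxes, say $R$, contains at least $s/4$ points. Take $a\in S\cap R$. Let $d_i(z_i)$ be the distance from $z_i$ to the $i$-th side of $R$, and put $d(z)=\max_id_i(z_i)$. At least $j$ points lie at or beyond the far end of the bisected side, and these satisfy $d\ge t/2$.

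Put $\delta=t/(2h)$. For some $\nu\in\{0,\dots,h-1\}$, the shell $\{\nu\delta<d<(\nu+1)\delta\}$ contains at most $s/h$ points of $S$. Define
$$S_0=S\cap\{d>\nu\delta\},\qquad S_1=S\cap\{d<(\nu+1)\delta\},$$
$$\phi_1(z)=\prod_{i=1}^n\chi\Big(\frac{d_i(z_i)}\delta-\nu\Big),\qquad\phi_0=1-\phi_1 .$$
Then $\#S_0\le3s/4$, $\#S_1\le s-j$, and $S_0\cap S_1$ lies in the shell. This proves 1.

We have $\phi_1=1$ where $d\le(\nu+\frac13)\delta$, and $\phi_1=0$ where $d\ge(\nu+\frac23)\delta$. This proves 2.

A derivative of order at most $m$ affects at most $m$ factors, so $|\partial^\gamma\phi_1|\le C\delta^{-|\gamma|}$. On the support of $\phi_1$ we have $|z-a|\le\frac32nt=3nh\delta$. This proves 3, the case $\gamma=0$ being trivial. ∎

### II.2 The Tree

Fix $h=\lceil4n\ln N\rceil+1$. We build a binary tree $T$. Each node $v$ carries a nonempty set $S_v\subset E$, a **site** $a_v\in S_v$, and a **weight** $w_v:\mathbb R^n\to[0,1]$.

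The root $o$ has $S_o=E$ and $w_o=1$. If $S_v$ is a single point, that point is $a_v$, and $v$ is a leaf. Otherwise we apply Lemma 1 to $S_v$ and put $a_v=a$. For each $i$ with $S_i\setminus\{a\}\ne\emptyset$, we create a child with set $S_i\setminus\{a\}$ and weight $w_v\phi_i$.

Write $u\prec v$ if $u$ is a strict ancestor of $v$. In that case $a_u\ne a_v$. Put
$$V(x)=\{v:a_v=x\},\qquad d_v(z)=\min_{u\prec v}|z-a_u|\quad(v\ne o).$$

**Lemma 2.**

1. *$T$ has at most $h$ generations and $3N$ nodes. The tree and the jets $J_{a_v}w_v$ can be computed with work $CN(n\log N)^C$.*
2. *Let $x\in E$, and suppose no strict ancestor of $u$ lies in $V(x)$. Then $w_u=\sum_{v\in V(x),\,v\succeq u}w_v$ near $x$. In particular, $\sum_{v\in V(x)}w_v=1$ near $x$.*
3. *For $z\in\mathbb R^n$ and $|\beta|\le m$,*
$$\sum_{v\ne o}d_v(z)^{|\beta|}\,|\partial^\beta w_v(z)|\le C\kappa_0,\qquad\text{where }\kappa_0=h(nh^2)^m.$$

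**Proof.** 1. A node of depth $j$ satisfies $1\le\#S_v\le Ne^{-j/(4n)}$, so $j\le h-1$. The children of a node with $s$ points carry at most $(1+\frac1h)s-1$ points in all. By induction, a subtree with at most $j$ generations and with $s$ points at its root has at most $s(1+\frac1h)^j$ nodes. So $T$ has at most $eN$ nodes. Each generation also carries at most $eN$ points, and each weight is a product of at most $h$ cutoffs. The bound on the work follows.

2. We argue upward from the leaves. If $x\notin S_u$, then $x$ was discarded at some ancestor, and not as its site. A factor of $w_u$ then vanishes near $x$, so both sides are zero. If $x=a_u$, the sum consists of $w_u$ alone.

Otherwise write $w_u=w_u\phi_0+w_u\phi_1$. A term that is not the weight of a child has $x\notin S_i$, and vanishes near $x$. The inductive hypothesis applies to the remaining terms.

3. Let $\sigma_j(\beta)$ be the part of the sum coming from depth $j$, and let $A=Cnh$ be as in Lemma 1. Then $\sigma_1(\beta)\le A^{|\beta|}$. If $v$ is a child of $u\neq o$, then $d_v(z)=\min\{d_u(z),|z-a_u|\}$. Leibniz's rule therefore gives
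$$\sigma_{j+1}(\beta)\le\sum_{\gamma\le\beta}\binom\beta\gamma\sigma_j(\beta-\gamma)A^{|\gamma|}.$$
By induction, $\sigma_j(\beta)\le(Aj)^{|\beta|}$. Now sum over $j<h$. ∎

### II.3 Statement of the Main Lemma

A **tree field** is a family $X=(P_v)_{v\in T}$ in $\mathcal P$. Its norm is
$$\|X\|_T=\max\Big\{\max_v|P_v|_{a_v,1},\ \max_{u\prec v}|P_v-P_u|_{a_v,|a_v-a_u|}\Big\}.$$
Nodes on different branches are never compared, even when they have the same site. We patch $X$ into a Whitney field $\Phi X=(\Phi^x)_{x\in E}$ by the linear formula
$$\Phi^x=\sum_{v\in V(x)}J_x(w_vP_v).$$

**Main Lemma.** *There is a number $\kappa=C\kappa_0\ge1$ such that the following hold for every tree field $X$.*

- *(A) If $P_v=P^{a_v}$ for a Whitney field $\vec P$, then $\Phi X=\vec P$.*
- *(B) The value $\Phi^x(x)=\sum_{v\in V(x)}w_v(x)P_v(x)$ is a convex combination of the values $P_v(x)$.*
- *(C) $\|\Phi X\|_E\le\kappa\|X\|_T$.*

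### II.4 Proof of the Main Lemma

Parts (A) and (B) follow from Lemma 2, part 2. For (C), assume $\|X\|_T\le1$.

**Step 1: Telescoping.** Let $z\in E$, and let $\varrho:E\to[0,\infty)$ vanish exactly at $z$. Call $v$ a **record** if $\varrho(a_v)<\varrho(a_u)$ for all $u\prec v$. Let $\mathcal R$ be the set of records other than the root. For $v\in\mathcal R$, let $v^*$ be the last record among its strict ancestors, and put
$$t_v=\varrho(a_{v^*})=\min_{u\prec v}\varrho(a_u)>0.$$
For any family $(Q_v)$ in $\mathcal P$, we claim that
$$\sum_{v\in V(z)}w_vQ_v=Q_o+\sum_{v\in\mathcal R}w_v(Q_v-Q_{v^*})\quad\text{near }z.\tag{4}$$
Indeed, each $v\in V(z)$ is a record, so $Q_v=Q_o+\sum_{u\in\mathcal R,\,u\preceq v}(Q_u-Q_{u^*})$. Multiply by $w_v$ and sum over $V(z)$. A record has no strict ancestor in $V(z)$, so Lemma 2, part 2, gives (4).

**Step 2: Estimating sums.** Let $\zeta\in\mathbb R^n$. For $v$ in some set of nodes other than $o$, suppose we have $s_v>0$ and $R_v\in\mathcal P$ with
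$$s_v\le2d_v(\zeta),\qquad|R_v|_{\zeta,s_v}\le C.\tag{5}$$
Leibniz's rule and Lemma 2, part 3, give, for $|\alpha|\le m$,
$$\sum_vs_v^{|\alpha|-m}|\partial^\alpha(w_vR_v)(\zeta)|_\infty\le C\sum_{\beta\le\alpha}\sum_vs_v^{|\beta|}|\partial^\beta w_v(\zeta)|\le C'\kappa_0.\tag{6}$$
In particular,
$$\Big|J_\zeta\sum_vw_vR_v\Big|_{\zeta,t}\le C'\kappa_0\quad\text{if all }s_v\le t.\tag{7}$$

**Step 3: Two points.** Let $x\ne y$ lie in $E$, and put $r=|x-y|$. Call $a\in E$ **far** if $|a-x|>2r$. For $z\in\{x,y\}$ we apply Step 1 with
$$\varrho_z(a)=\begin{cases}|a-x|&\text{if $a$ is far},\\ \frac12|a-z|&\text{otherwise.}\end{cases}$$
Then $\frac12|a-z|\le\varrho_z(a)\le2|a-z|$, and $\varrho_z(a)>2r$ exactly when $a$ is far.

Let $v\neq o$ be a record for $\varrho_z$. Then $t_v\le2d_v(z)$, and both $a_v$ and $a_{v^*}$ lie within $2t_v$ of $z$. By (2), condition (5) holds at $\zeta=z$ with $s_v=t_v$ and $R_v=P_v-P_{v^*}$.

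Call this record **coarse** if $t_v>2r$, that is, if all its strict ancestors have far sites. The functions $\varrho_x$ and $\varrho_y$ agree on far sites, and both are smaller on every other site. Hence the coarse records, together with their $v^*$ and $t_v$, are the same for $z=x$ and for $z=y$. Define
$$H=P_o+\sum_{v\text{ coarse}}w_v(P_v-P_{v^*}).$$
By (4), and by (7) applied to the remaining records,
$$|\Phi^z-J_zH|_{z,2r}\le C\kappa_0\qquad(z=x,y).\tag{8}$$

Now let $\zeta\in[x,y]$, and let $v$ be coarse. Then $t_v=d_v(x)>2r$, so $d_v(\zeta)\ge t_v/2$. Also, $a_v$ and $a_{v^*}$ lie within $3t_v$ of $\zeta$. Thus (5) holds at $\zeta$ as well. By (6), the derivatives of $H$ of order $m$ are bounded by $C\kappa_0$ on $[x,y]$. By (3),
$$|J_xH-J_yH|_{x,r}\le C\kappa_0.$$
Together with (8) and (1), this gives $|\Phi^x-\Phi^y|_{x,r}\le C\kappa_0$.

**Step 4: One point.** Let $x\in E$, and take $\varrho(a)=|a-x|$ in Step 1. Put $Q_v=P_v$ if $|a_v-x|\le1$, and $Q_v=0$ otherwise. The left side of (4) still has jet $\Phi^x$ at $x$, and $|Q_v|_{x,1}\le e$ for every $v$.

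We check (5) at $\zeta=x$, with $R_v=Q_v-Q_{v^*}$ and $s_v=\min\{t_v,1\}\le d_v(x)$. If $t_v\le1$, then $R_v=P_v-P_{v^*}$ and (2) applies. If $t_v>1$, then $R_v=Q_v$. So (4) and (7) give $|\Phi^x|_{x,1}\le C\kappa_0$.

Steps 3 and 4 prove (C). ∎

## Part III. Whitney Fields in High Dimensions

### III.1 A Sparse Graph

The constructions in this section are standard in computational geometry. See [4] for the orderings and for Chan's diagonal shifts, and [13] for the graph.

For $\sigma\in[0,1)^n$, the **grid** $\mathcal D_\sigma$ consists of the half-open dyadic cubes of side at most $1$, translated by $\sigma$. Order its unit cubes lexicographically, and do the same for the children of each cube. This gives a total order on $\mathbb R^n$ in which every cube of $\mathcal D_\sigma$ is an interval. Two points are compared with work $Cn$, by finding the smallest cube, if any, that contains both.

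Sort $E$ in this order. Join the median to all other points, and recurse on the two halves. The resulting graph $G_\sigma$ has at most $CN\log N$ pairs. Given $x\neq y$, the first median that lies weakly between them is equal or adjacent to each. We call it their **hub**. It belongs to every cube of $\mathcal D_\sigma$ that contains $x$ and $y$.

Put $q=2n+1$. The **diagonal grids** are those with $\sigma=(j/q,\dots,j/q)$, $0\le j<q$. Since $2$ is invertible modulo $q$, we have the following fact for each side length $t$.

> (9) The walls of the diagonal grids at side length $t$ are the hyperplanes $z_i\in(t/q)\mathbb Z$. Each belongs to exactly one diagonal grid.

Let $G$ be the union of the graphs $G_\sigma$ for the diagonal grids and for $\lceil16\ln N\rceil$ independent uniform shifts $\sigma$. It has at most $CN(n+\log N)\log N$ pairs, and is built with work $CN(n\log N)^C$.

**Lemma 3.** *Every Whitney field satisfies $\|\vec P\|_E\le Cn^m\|\vec P\|_G$. With probability at least $1-N^{-2}$, every Whitney field also satisfies $\|\vec P\|_E\le C(\log N)^m\|\vec P\|_G$.*

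**Proof.** Assume $\|\vec P\|_G\le1$, and let $r=|x-y|>0$. If $r>\frac14$, then (1) gives $|P^x-P^y|_{x,r}\le C$.

Otherwise choose a dyadic $t\in[2r,4r)$. Suppose $x$ and $y$ have a hub $z$ with $|z-x|\le sr$, where $s\ge1$. Then (1) and (2) give
$$|P^x-P^y|_{x,r}\le s^m\big(|P^x-P^z|_{x,sr}+|P^z-P^y|_{x,sr}\big)\le Cs^m .$$

The number of walls in (9) separating $x$ from $y$ is at most $\sum_i(1+q|x_i-y_i|/t)\le n+q/2<q$. So $x$ and $y$ share a cube of side $t$ in some diagonal grid, and we may take $s=4n$.

For a random shift, two points $x,z$ share a cube of side $t$ with probability $\prod_i(1-|x_i-z_i|/t)_+$. This lies between $1-|x-z|/t$ and $e^{-|x-z|/t}$. Hence, with probability at least $\frac12-\frac14$, the cube containing $x$ contains $y$, and contains no $z\in E$ with $|z-x|>t\ln(4N)$. We may then take $s=4\ln(4N)$. The probability that all the random shifts fail for some pair is at most $N^2e^{-4\ln N}=N^{-2}$. ∎

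### III.2 An Extension with Fast Queries

Chang [5] proved Whitney's theorem with a constant polynomial in $n$. We need a version whose extension can also be evaluated quickly.

**Lemma 4.** *Every Whitney field has an extension $F$, with $J_xF=P^x$ on $E$, such that $\|F\|\le Cn^{3m}\|\vec P\|_E$. Once $E$ has been sorted for the diagonal grids, the derivatives of $F$ of order at most $m$ at any point can be computed with work $CDn^C\log N$.*

**Proof.** Assume $\|\vec P\|_E\le1$. Let $b\in[8q,16q)$ be a power of $2$. For $\nu\ge0$ put $t_\nu=b^{-\nu}$, and let $\mathcal Q_\nu$ be the family of cubes of side $t_\nu$ in the diagonal grids. For $Q=\prod I_i\in\mathcal Q_\nu$ put
$$\psi_Q(z)=\prod_i\Big[1-\chi\Big(\frac{2q}{t_\nu}\operatorname{dist}(z_i,\mathbb R\setminus I_i)\Big)\Big].$$
The support of $\psi_Q$ lies at $\ell^\infty$ distance at least $t_\nu/(6q)$ from the complement of $Q$.

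By (9), each coordinate of $z$ is within $t_\nu/(3q)$ of at most one wall. Thus $\psi_Q(z)=1$ for at least $q-n>q/2$ of the $q$ cubes containing $z$. The partition of unity $\theta_Q=\psi_Q/\sum_{Q'\in\mathcal Q_\nu}\psi_{Q'}$ therefore satisfies
$$\sum_{Q\in\mathcal Q_\nu}|\partial^\alpha\theta_Q|\le C(q/t_\nu)^{|\alpha|}\qquad(|\alpha|\le m).\tag{10}$$

If $Q$ meets $E$, let $x_Q$ be the first point of $E\cap Q$ in the order of its grid. Write $\sum_\nu'$ for a sum over the cubes of $\mathcal Q_\nu$ that meet $E$. Define
$$F_{-1}=0,\qquad F_\nu=F_{\nu-1}+{\textstyle\sum_\nu'}\,\theta_Q\,(P^{x_Q}-F_{\nu-1}).$$
Let $\delta(z)$ be the $\ell^\infty$ distance from $z$ to $E$. We note two facts.

- (i) If $\delta(z)<t_{\nu+1}$, then every $Q\in\mathcal Q_\nu$ with $z\in\operatorname{supp}\theta_Q$ meets $E$. Hence $\sum_\nu'\theta_Q=1$ and $F_\nu=\sum_\nu'\theta_QP^{x_Q}$ near $z$.
- (ii) If $\delta(z)\ge t_\nu$, then no such cube meets $E$. Hence $F_\nu=F_{\nu-1}$ near $z$.

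By (ii), the sequence $F_\nu$ stabilizes locally off $E$. On a small neighborhood of $x\in E$, (i) gives $F_\nu=P^x$ for some large $\nu$, and the recursion preserves this. So $F=\lim F_\nu$ is locally $C^m$, equals $P^x$ near each $x\in E$, and vanishes near each point where $\delta\ge1$.

Suppose $t_{\nu+1}\le\delta(z)<t_\nu$, so that $F=F_\nu$ near $z$. Note that $|\partial^\alpha P^x(z)|_\infty\le Cn^m$ whenever $x\in E$ and $|x-z|_\infty\le1$. If $\nu=0$, this and (10) bound the derivatives of $F$ at $z$ by $Cn^{2m}$.

If $\nu\ge1$, let $x\in E$ attain $\delta(z)$. By (i), near $z$ we have
$$F-P^x={\textstyle\sum_\nu'}\theta_Q(P^{x_Q}-P^x)+\Big(1-{\textstyle\sum_\nu'}\theta_Q\Big){\textstyle\sum_{\nu-1}'}\theta_Q(P^{x_Q}-P^x).$$
The point $x$ and all relevant points $x_Q$ lie within $\ell^1$ distance $s=nt_{\nu-1}\le n$ of $z$. By (2), $|P^{x_Q}-P^x|_{z,s}\le C$. Since $q/t_\nu\le Cn^3/s$, estimate (10) gives
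$$|\partial^\alpha(F-P^x)(z)|_\infty\le Cn^{3|\alpha|}s^{m-|\alpha|}\le Cn^{3m}.$$
This proves the bound on $\|F\|$.

To answer a query $z$, locate it in the $q$ sorted lists. If $z\in E$, return $P^z$. Otherwise let $\delta'$ be the least $\ell^\infty$ distance from $z$ to its at most $2q$ neighbors in those lists. Let $\nu\ge0$ be least with $\delta'\ge t_\nu$.

If $\delta(z)<t_{\nu+1}$, then by (i) a cube of $\mathcal Q_\nu$ would contain $z$ and a point of $E$. It would then contain one of the neighbors, contradicting $\delta'\ge t_\nu$. So $F=F_\nu$ near $z$.

If $\nu\le1$, we run the recursion from $F_{-1}$. If $\nu\ge2$, then $\delta(z)\le\delta'<t_{\nu-1}$, so (i) gives $F_{\nu-2}$ near $z$, and we run two more steps. At most $3q$ cubes are involved. For each, a binary search finds $x_Q$ or shows that $E\cap Q$ is empty. ∎

### III.3 A Rational Extension

The next formula uses Shepard's inverse-distance weights [18]. With the Euclidean distance, such weights were recently used for Whitney extension by Kratsios and Zimmermann [16], whose bound is exponential in $n$. Here the distance is replaced by a gauge built from the Whitney field itself.

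**Lemma 5.** *Every Whitney field has a smooth rational extension $F^\#$, with $J_xF^\#=P^x$ on $E$, such that $\|F^\#\|\le C\log^m(nN)\,\|\vec P\|_E$.*

**Proof.** We treat each component separately, so assume $D=1$ and $\|\vec P\|_E\le1$. Expand
$$P^x(x+\zeta)=\sum_{j<m}u_{x,j}(\zeta),\qquad(P^x-P^y)(x+\zeta)=\sum_{j<m}|x-y|^{m-j}u_{x,y,j}(\zeta).\tag{11}$$
Each $u$ here is homogeneous of degree $j$, and its derivatives of order $j$ are at most $1$ in absolute value.

Let $\mathcal F$ consist of the nonconstant polynomials among the following:

- the polynomials $u$ in (11), and their partial derivatives of all orders;
- the coordinate functions $\zeta_i$;
- the forms $\ell_{x,y}(\zeta)=\sum_i\operatorname{sgn}(x_i-y_i)\zeta_i$, for $x,y\in E$.

Then $\#\mathcal F\le CN^2n^m$. Let $p$ be the least multiple of $2\cdot m!$ exceeding $m^2+\ln(\#\mathcal F+N+1)$, so that $p\le C\log(nN)$. Define $\rho\ge0$ by
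$$\rho(\zeta)^p=\sum_{u\in\mathcal F}u(\zeta)^{p/\deg u}.$$
Thus $\rho^p$ is a homogeneous polynomial of degree $p$, positive away from $0$. We set
$$F^\#(z)=\frac{\sum_{x\in E}\rho(z-x)^{-p}P^x(z)}{1+\sum_{x\in E}\rho(z-x)^{-p}}.$$
Near $x\in E$, the difference $F^\#-P^x$ is $\rho(z-x)^p$ times a smooth function. Hence $F^\#$ is smooth and has the required jets. It remains to estimate it off $E$.

We will use Hölder's inequality in the following form. If at most $e^p$ nonnegative numbers $\mu_i$ have sum $1$, then
$$\sum_i\mu_i^{1-s/p}\le e^s\qquad(0\le s<p).\tag{12}$$

*Derivatives of the gauge.* Let $u$ be a polynomial of degree $j$ from $\mathcal F$ or from (11). Each derivative $\partial^\beta u$ belongs to $\mathcal F$, or is zero, or is a constant of modulus at most $1$ with $|\beta|=j$. So, away from $0$,
$$|\partial^\beta u|\le\rho^{j-|\beta|}\quad\text{for all }\beta.\tag{13}$$
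For $u\in\mathcal F$ put $\mu_u=u^{p/j}/\rho^p$. Let $1\le|\alpha|\le m$. By the chain rule and (13), $\partial^\alpha(u^{p/j})$ is a sum of at most $C$ terms. Each is bounded, for some $i\le|\alpha|$, by
$$p^i\,|u|^{p/j-i}\rho^{ij-|\alpha|}=p^i\mu_u^{1-ij/p}\rho^{p-|\alpha|}\le p^{|\alpha|}\mu_u^{1-m^2/p}\rho^{p-|\alpha|}.$$
Summing by (12), we get $|\partial^\alpha(\rho^p)|\le C(p/\rho)^{|\alpha|}\rho^p$. Therefore also
$$|\partial^\alpha(\rho^{-p})|\le C(p/\rho)^{|\alpha|}\rho^{-p}.\tag{14}$$

*Derivatives of the weights.* Write $\rho_x(z)=\rho(z-x)$. Adjoin to $E$ an index $\infty$, with $\rho_\infty=1$ and $P^\infty=0$. Then $F^\#=\sum_x\theta_xP^x$, where $\theta_x=\rho_x^{-p}/\sum_{x'}\rho_{x'}^{-p}$.

Fix $z\notin E$, and let $y\in E\cup\{\infty\}$ minimize $\rho_y(z)$. From now on everything is evaluated at $z$. We have $\rho_y\le1$ and, by (14),
$$|\partial^\alpha\theta_x|\le C(p/\rho_y)^{|\alpha|}\theta_x,\qquad\theta_x\le(\rho_y/\rho_x)^p.\tag{15}$$

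*Differences of the polynomials.* For $x\in E$, (11) and (13) give $|\partial^\alpha P^x|\le\sum_{j=|\alpha|}^{m-1}\rho_x^{j-|\alpha|}$. In particular $|\partial^\alpha P^y|\le m$. We claim that for every index $x\neq y$,
$$|\partial^\alpha(P^x-P^y)|\le C\rho_x^{m-|\alpha|}\qquad(|\alpha|\le m).\tag{16}$$
If $x$ or $y$ is $\infty$, then $\rho_x\ge1$, and (16) follows from the bounds just given. Otherwise,
$$|x-y|=\ell_{x,y}(z-y)-\ell_{x,y}(z-x)\le\rho_y+\rho_x\le2\rho_x,$$
and (16) follows from (11) and (13).

Finally, $F^\#-P^y=\sum_x\theta_x(P^x-P^y)$. Leibniz's rule, with (15), (16) and (12), gives
$$|\partial^\alpha(F^\#-P^y)|\le Cp^{|\alpha|}\rho_y^{m-|\alpha|}\sum_x\theta_x\Big(\frac{\rho_x}{\rho_y}\Big)^m\le Cp^m\sum_x\theta_x^{1-m/p}\le C'p^m .$$
This proves the lemma. ∎

## Part IV. Algorithms

### IV.1 Linear Programs on the Tree

We use the following result, in which $\tilde O$ suppresses polylogarithmic factors.

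**Theorem (Dong, Lee and Ye [6, Theorem 1.1]).** *Consider the problem of minimizing $c\cdot Y$ subject to $AY=b$ and $\ell\le Y\le u$, where $A$ has independent rows and $N'$ columns. Join two rows of $A$ if some column is nonzero in both. Suppose a tree decomposition of this graph of width $W$ is given. Suppose also that some $Y$ satisfies $AY=b$ and $\ell_i+r\le Y_i\le u_i-r$ for all $i$, where $r>0$. Put $R=|u-\ell|_2$.*

*Then, for $0<\varepsilon\le\frac12$, one can find a feasible $Y$ whose cost exceeds the minimum by at most $\varepsilon|c|_2R$, in expected time $\tilde O\big(N'W^2\log(R/(r\varepsilon))\big)$.*

The bound does not depend on the size of the entries of $A$. This is why the distances in $E$ do not enter Theorem 1.

**Lemma 6.** *Suppose the rows and columns of $A$ are assigned to nodes of $T$, at most $W$ of each to a node. Suppose the rows are independent, and each involves only columns at its own node and at adjacent nodes. Let $\Lambda,B\ge1$, let*
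$$\mathcal C=\{Y:AY=0,\ -\Lambda\le Y_i\le1\text{ for all }i\},$$
*and suppose $|c\cdot Y|\le B$ on $\mathcal C$. Then we can find $Y\in\mathcal C$ whose cost exceeds the minimum by at most $1$, with expected work $CN(W\log(N\Lambda B))^C$.*

**Proof.** For each node, form a bag from the rows at that node and at its neighbors. This is a tree decomposition of width less than $4W$.

Let $c'=c-A^{\mathsf T}(AA^{\mathsf T})^{-1}Ac$, the projection of $c$ onto $\ker A$. We compute it with work $CNW^3$ by Gaussian elimination, taking the deepest nodes first. When a row at $v\ne o$ is eliminated, all remaining rows coupled to it lie in the bag of the parent of $v$.

The costs $c$ and $c'$ agree on $\mathcal C$. Since $\mathcal C$ contains the Euclidean unit ball of $\ker A$, we have $|c'|_2\le B$. Apply the theorem to $c'$, with $r=1$ (attained at $Y=0$), $R\le(\Lambda+1)\sqrt{3NW}$ and $\varepsilon=1/(2BR)$. ∎

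### IV.2 The Relaxed Problem

We treat Theorems 1 and 2 together, after dividing the targets by $M$. For each $x\in E$ we are given a polytope $U_x$ as in the definition of complexity, and affine maps $L_x$ and $g_x$, with $L_x(U_x)\subset\mathbb R^D$ and $g_x(U_x)\subset[0,1]$. We are also given a budget $\Gamma\in[0,1]$.

A **solution** is a function $F$ with $\|F\|\le1$, together with points $\xi_x\in U_x$ such that
$$F(x)=L_x(\xi_x)\quad(x\in E),\qquad\frac1N\sum_xg_x(\xi_x)\le\Gamma .$$

Write $L_x'$ and $g_x'$ for the linear parts, and put $\Gamma'=\Gamma-\frac1N\sum_xg_x(0)\in[-1,1]$. Fix $\epsilon\in(0,\frac15]$. Let $\mathcal C$ be the set of triples $Y=(X,(\xi_v)_{v\in T},\lambda)$, where $X=(P_v)$ is a tree field, such that
$$P_v(a_v)=\lambda L_{a_v}(0)+L'_{a_v}\xi_v\quad(v\in T),\tag{17}$$
$$\|X\|_T\le1,\qquad|\lambda|\le1,\qquad\xi_v\in U_{a_v}\quad(v\in T),\tag{18}$$
$$\frac1N\sum_vw_v(a_v)\,g'_{a_v}\xi_v-\lambda\Gamma'\le\epsilon.\tag{19}$$
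The variable $\lambda$ is there to make $Y=0$ strictly feasible.

We check that $\mathcal C$ can be written as in Lemma 6, with $W\le C(hDn^{m-1}+k)$ and $\Lambda=2^k+2/\epsilon$. At the node $v$ we keep these variables:

- the coordinates of $\xi_v$ and the derivatives $\partial^\alpha P_v(a_v)$;
- copies of $\lambda$ and of the derivatives $\partial^\alpha P_u(a_u)$, $u\prec v$, each equated to the corresponding variable at the parent (the root holds $\lambda$ itself);
- the contribution of the subtree of $v$ to the normalized sum in (19), expressed through $\xi_v$ and the contributions at the children.

Under (18) all of these lie in $[-1,1]$. For the last, note that $|g_x'\xi|\le1$ on $U_x$ and $\sum_vw_v(a_v)=N$.

Each inequality in (18) and (19) can be scaled to the form $\ell(Y)\le1$, with $\ell$ linear in the variables at one node. We introduce one more variable, equal to $\ell(Y)$. It is automatically at least $-\Lambda$. For the inequalities defining $U_x$, this holds because a linear form bounded by $1$ on $[-2^{-k},2^{-k}]^{k'}$ is bounded by $2^k$ on $[-1,1]^{k'}$.

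Finally, regard $\lambda$, the $\xi_v$ and the $\partial^\alpha P_v(a_v)$ with $\alpha\ne0$ as free. Every equation then defines a new variable in terms of earlier ones, so the equations are independent.

### IV.3 Removing the Constant $\kappa$

**Lemma 7.** *With expected work $CN(nDk\log(N/\epsilon))^C$, we can either correctly declare that there is no solution, or find $\lambda\in[1-\epsilon,1]$, points $\xi_x\in U_x$ and a Whitney field $\vec P$ such that*
$$\|\vec P\|_G\le5,\qquad P^x(x)=L_x(\xi_x/\lambda),\qquad\frac1N\sum_xg_x(\xi_x)\le\Gamma+2\epsilon .$$

**Proof.** Write $\|\vec P\|_G=\max_{i\le I}\ell_i(\vec P)$, where the $\ell_i$ are linear, each involves at most two points of $E$, and $I\le2(N+\#G)\dim\mathcal P$. By the Main Lemma,
$$|\ell_i(\Phi X)|\le\kappa\quad\text{on }\mathcal C.\tag{20}$$

> **Algorithm (Averaging tree fields).**
>
> Put $B=3\kappa/\epsilon$, $\eta=\kappa^{-2}$, $S=\lceil\kappa^2\ln I\rceil$ and $p_1=\dots=p_I=1$. Repeat $S$ times:
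>
> 1. Put $\bar\ell=\sum p_i\ell_i/\sum p_i$ and $c(Y)=\bar\ell(\Phi X)-B\lambda$. Use Lemma 6 to find $Y\in\mathcal C$ with $c(Y)\le\min_{\mathcal C}c+1$.
> 2. If $c(Y)>2-B$, stop and declare that there is no solution.
> 3. Multiply each $p_i$ by $\exp(\eta\,\ell_i(\Phi X))$.
>
> Return the average of the $S$ points $Y$.

Suppose a solution exists. Put $\lambda=1$, $\xi_v=\xi_{a_v}$ and $P_v=J_{a_v}F$. By (3), this is a point of $\mathcal C$. By part (A) of the Main Lemma, its cost is at most $1-B$. So the algorithm does not stop in step 2. Any declaration made there is therefore correct.

Now suppose the algorithm runs to the end. In every round,
$$\bar\ell(\Phi X)+B(1-\lambda)\le2.$$
Hence $\bar\ell(\Phi X)\le2$ and, by (20), $1-\lambda\le(2+\kappa)/B\le\epsilon$.

Since $e^s\le1+s+s^2$ for $|s|\le1$, each round multiplies $\sum p_i$ by at most $1+2\eta+\eta^2\kappa^2\le e^{3\eta}$. Let $(X,(\xi_v),\lambda)\in\mathcal C$ now denote the average. The final value of $p_i$ is
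$$\exp\big(\eta S\,\ell_i(\Phi X)\big)\le Ie^{3\eta S}.$$
As $\eta S\ge\ln I$, it follows that $\|\Phi X\|_G\le4$. Put
$$\vec P=\lambda^{-1}\Phi X,\qquad\xi_x=\sum_{v\in V(x)}w_v(x)\,\xi_v\in U_x .$$
Then $\|\vec P\|_G\le4/(1-\epsilon)\le5$. Part (B) of the Main Lemma and (17) give $P^x(x)=L_x(\xi_x/\lambda)$. By (19),
$$\frac1N\sum_xg_x(\xi_x)\le(\Gamma-\Gamma')+\lambda\Gamma'+\epsilon\le\Gamma+2\epsilon .$$

It remains to count the work. We have $\kappa\le C(n\log N)^C$, and $|c|\le\kappa+B$ on $\mathcal C$. Each $P_v$ contributes to only one polynomial of $\Phi X$. So forming $c$ and updating the $p_i$ take work $CN(nD\log N)^C$ per round. Lemma 6 now gives the stated bound. ∎

### IV.4 Computing the Selection

**Proof of Theorem 1.** We may assume $M=1$. Write $K(x)=L_x(U_x)$, and apply Lemma 7 with $g_x=0$, $\Gamma=0$ and $\epsilon=\tau/5$. If it declares that there is no solution, report No go.

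Otherwise put $f(x)=P^x(x)$. Since $0\in U_x$ and $1/\lambda\le1+\tau/2$, we can write $\xi_x/\lambda=(1+\frac\tau2)\xi$ with $\xi\in U_x$. Thus
$$f(x)=L_x(\xi)+\tfrac\tau2L_x(\xi)-\tfrac\tau2L_x(0)\in(1+\tau)\blacklozenge K(x).$$
Lemmas 3 and 4 give (a). Lemmas 3 and 5 give (b). ∎

**Proof of Theorem 2.** Again assume $M=1$. Let $(L_x,g_x)$ be the affine map that presents the polytope in the statement as an image of $U_x$. Take $\epsilon=\tau\Delta^{-m-1}/8$, and use the same graph $G$ throughout.

Suppose Lemma 7 returns a Whitney field for the budget $\Gamma$. Put $f(x)=L_x(\xi_x)\in K(x)$. Since $\varphi_x(f(x))\le g_x(\xi_x)$, the mean loss of $f$ is at most $\Gamma+2\epsilon$. Moreover,
$$|f(x)-P^x(x)|_\infty=(\lambda^{-1}-1)\,|L_x(\xi_x)-L_x(0)|_\infty\le2\epsilon\Delta\le\tfrac14\Delta^{-m}.$$
Add the constant $f(x)-P^x(x)$ to each $P^x$. Since the points of $E$ are $1/\Delta$-separated, this increases $\|\vec P\|_G$ by less than $1$. So (a) and (b) follow as before.

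Run this procedure first with $\Gamma=1$, and report No go if it finds no solution. Otherwise bisect $[0,1]$. We maintain an interval $[\Gamma_-,\Gamma_+]$ such that the procedure has succeeded at $\Gamma_+$, while every selection of norm at most $1$ has mean loss at least $\Gamma_-$. After $C\log(2/\tau)$ steps, $\Gamma_+-\Gamma_-\le\tau/2$. The function found at $\Gamma_+$ then has mean loss at most $\Gamma_-+\tau$. ∎

### IV.5 Finding the Norm of an Interpolant

**Proof of Theorem 3.** We may assume $f\ne0$. The norm $\|X\|_T$ is the largest absolute value of $I'\le3Nh\dim\mathcal P$ linear functionals. Let $\mu^2$ be the minimum of the sum of their squares over tree fields with $P_v(a_v)=f(a_v)$ for all $v$.

Each functional involves one node and at most one of its ancestors. If we minimize over the $P_v$ from the leaves upward, we meet only quadratic functions of the polynomials along a single branch. So $\mu>0$ is computed with work $CN(nD\log N)^C$. We have
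$$\mu/\sqrt{I'}\le\|f\|\le Cn^{3m}\kappa\,\mu .$$
The first inequality comes from the tree field $(J_{a_v}F)$ of any extension $F$. The second comes from the Main Lemma and Lemma 4, applied to the minimizer.

Now run the algorithm of Theorem 1 with $K(x)=\{f(x)\}$, $\tau=\frac12$ and a fixed graph $G$. Note that $(1+\tau)\blacklozenge K(x)=K(x)$. Try $M=2^j\mu/\sqrt{I'}$ for $j=0,1,2,\dots$, and stop at the first success.

Success is forced once $M>\|f\|$, so at most $C\log(nDN)$ runs are needed. If the first run succeeds, then $M\le\|f\|$. Otherwise the preceding No go shows that $M/2\le\|f\|$. ∎
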